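\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\title{How many colours force a Steiner system\\ with high discrepancy?}
\author{Claude}
\date{Autonomous unpublished manuscript}

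\begin{document}

\maketitle

\begin{abstract}
Gishboliner, Glock and Sgueglia asked for which $k,\ell,r$ every $r$-colouring of the $k$-subsets of $[n]$ contains a $(k,\ell)$-Steiner system with discrepancy $\Omega(n^\ell)$. For triple systems they showed that the answer is $r\ge3$. We prove that for all $k>\ell$ the answer is positive once $r$ is large in terms of $k$. For $\ell=k-1$, however, exponentially many colours are needed: if $k$ is large and $2\le r\le 1.1^k$, then there is an $r$-colouring in which every Steiner system is almost perfectly balanced. Exponential growth is the truth for prime powers $k$, where we show that $4^k$ colours suffice. We also settle the case of Steiner quadruple systems: three colours suffice, and the exceptional $2$-colourings come from two classical constructions of Frankl and F\"uredi.
\end{abstract}

\section{Introduction}

A basic problem in discrepancy theory is to colour a finite set so that every member of a prescribed family of subsets sees the colours in nearly equal proportions. Given an $r$-colouring of a set $\Omega$ and a subset $P$, let $P_c$ be the set of elements of $P$ with colour $c$. The \emph{discrepancy} of $P$ is
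\[
r\cdot\max_{c\in[r]}|P_c|-|P|,
\]
which is zero exactly when $P$ is perfectly balanced.

When $\Omega$ is the edge set of a graph or hypergraph, one asks for an unbalanced subgraph of a given kind. This line of work goes back to Erd\H{o}s and Spencer~\cite{ES} for cliques and to Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS} for spanning trees. It now covers Hamilton cycles~\cite{BCJP}, clique factors~\cite{BCPT,CCGL}, general spanning subgraphs~\cite{CGK} and perfect matchings in hypergraphs~\cite{BTZ}, among other structures.

Gishboliner, Glock and Sgueglia~\cite{GGS} brought combinatorial designs into this picture. For $k>\ell\ge1$, a \emph{$(k,\ell)$-Steiner system} of order $n$ is a family of $k$-subsets of $[n]$, called \emph{blocks}, such that each $\ell$-subset lies in exactly one block. It has $b_n:=\binom n\ell/\binom k\ell$ blocks. We call $n$ \emph{admissible} if $\binom{k-i}{\ell-i}$ divides $\binom{n-i}{\ell-i}$ for all $0\le i<\ell$. This condition is necessary for a system to exist, and Keevash~\cite{Keevash} proved that it is sufficient for large $n$.

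Say that $r$ colours \emph{force high discrepancy} if there is $\mu>0$ such that, for all large admissible $n$, every $r$-edge-colouring of $K_n^{(k)}$ contains a $(k,\ell)$-Steiner system with discrepancy at least $\mu n^\ell$. It is shown in~\cite{GGS} that for $(k,\ell)=(3,2)$ this happens if and only if $r\ge3$, and the authors ask for which $k,\ell,r$ it happens in general. Our first result gives a positive answer for every pair $(k,\ell)$ and all but finitely many $r$.

\begin{theorem}\label{thm:many}
For all $k>\ell\ge1$ there are $r_0,n_0\in\mathbb N$ and $\mu>0$ such that the following holds for every $r\ge r_0$ and every admissible $n\ge n_0$. Every $r$-edge-colouring of $K_n^{(k)}$ contains a $(k,\ell)$-Steiner system with discrepancy at least $\mu n^\ell$. If $k$ is a prime power, then one can take $r_0=\binom{2k-1}{k}+1$.
\end{theorem}

Neither $\mu$ nor $n_0$ depends on $r$, and the order $n^\ell$ is optimal for all $r\le n$. Indeed, colour each $k$-set by the residue of its smallest element modulo $r$. A vertex lies in $kb_n/n$ blocks, so no colour appears on more than $2kb_n/r$ blocks of any Steiner system.

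Let $r_0(k,\ell)$ be the least $r_0\ge2$ such that $r$ colours force high discrepancy for all $r\ge r_0$. Since $r_0(3,2)=3$, one might expect a few colours to be enough in general. The following example is the starting point for showing that this is far from true.

\begin{example}\label{ex:parts}
Partition $[n]$ into $m$ parts, where $k-m$ is odd, and let $f(T)$ be $1$ if $T$ meets every part and $0$ otherwise. For every $k$-set $K$, the sum $\sum_{T\subseteq K}(-1)^{|T|}f(T)$ factorises over the parts and equals $(-1)^mf(K)$. The term $T=K$ has the opposite sign, so
\[
f(K)=\frac{(-1)^m}{2}\sum_{T\subsetneq K}(-1)^{|T|}f(T).
\]
In a $(k,k-1)$-Steiner system, the number of blocks containing a set $T$ with $|T|<k$ depends only on $|T|$. Hence all such systems have the same number of blocks meeting every part. The case $k=3$, $m=2$ is the example of~\cite{GGS}.
\end{example}

A recursive version of this example gives our main result.

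\begin{theorem}\label{thm:construction}
There is an absolute constant $k_0$ such that the following holds. Suppose that $k\ge k_0$ and $2\le r\le1.1^k$, or that $k\ge3$ and $r=2$. Then for every $n$ there is an $r$-edge-colouring of $K_n^{(k)}$ in which every $(k,k-1)$-Steiner system has $b_n/r\pm O_{k}(n^{k-2})$ blocks of each colour.
\end{theorem}

Together, the two theorems show that for all large prime powers $k$,
\begin{equation}\label{eq:threshold}
1.1^k<r_0(k,k-1)<4^k .
\end{equation}
The lower bound holds for all large $k$. When $k$ is not a prime power, our upper bound comes from Ramsey theory and is of tower type.

For Steiner quadruple systems, that is, $(k,\ell)=(4,3)$, we answer the question completely. Here the admissible orders are $n\equiv2,4\pmod 6$. Call a $3$-graph $H$ a \emph{Frankl--F\"uredi graph} if every four vertices span either zero or two edges. Frankl and F\"uredi~\cite{FF} proved that there are two kinds: blow-ups of the $3$-graph
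\[
H_6=\{123,124,135,146,156,236,245,256,345,346\},
\]
and $3$-graphs whose vertices are points on a circle and whose edges are the triangles containing the centre. A \emph{Frankl--F\"uredi colouring} gives one colour to the $4$-sets spanning an edge of such an $H$, and a second colour to all other $4$-sets. Every Steiner quadruple system then has exactly $e(H)/2$ blocks of the first colour, so all systems are roughly balanced if $H$ has density $1/4$.

\begin{theorem}\label{thm:SQS}
The following hold for all sufficiently large $n\equiv2,4\pmod 6$.
\begin{enumerate}[label=\rm(\arabic*)]
\item There is an absolute constant $\mu>0$ such that, for every $r\ge3$, every $r$-edge-colouring of $K_n^{(4)}$ contains a Steiner quadruple system with discrepancy at least $\mu n^3$.
\item For every $\eta>0$ there is $\mu>0$ such that, if $n$ is large in terms of $\eta$, every $2$-edge-colouring of $K_n^{(4)}$ either contains a Steiner quadruple system with discrepancy at least $\mu n^3$, or differs from a Frankl--F\"uredi colouring on at most $\eta n^4$ edges.
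\end{enumerate}
\end{theorem}

Apart from~\cite{GGS}, the closest earlier work concerns Boolean functions of low degree. A function on $k$-sets has \emph{degree at most $\ell$} if it has the form $f(K)=\sum_{T\subseteq K,\,|T|\le\ell}g(T)$. Such a function has the same sum over all $(k,\ell)$-Steiner systems, which is an instance of Delsarte's design-orthogonality~\cite{Delsarte}. Luong-Le, Tran and Yang~\cite{LTY}, building on Bollob\'as and Scott~\cite{BS} and on von zur Gathen and Roche~\cite{GR}, showed that a $k$-graph with density bounded away from $0$ and $1$ cannot be close to having degree below $k-O(k^{0.525})$. This says nothing about degree $k-1$, which is the case that matters here. Dense $3$-graphs of degree at most $2$ were described by Kwan, Sudakov and Tran~\cite{KST} and in~\cite{GGS}, and it is remarked in~\cite{LTY} that no such description was available for $k>3$. The proof of Theorem~\ref{thm:SQS} provides an asymptotic one for $k=4$.

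\medskip
\textbf{Organisation.}
Section~\ref{sec:overview} sketches the proofs and states the results we quote. The construction is carried out in Section~\ref{sec:construction}. Section~\ref{sec:gadgets} turns local imbalances, called gadgets, into discrepancy. Sections~\ref{sec:few} and~\ref{sec:quadruples} study colourings with few gadgets, first for all $k$ and then for $k=4$. The main theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} lists what remains open.

\medskip
\textbf{Notation.}
We write $\binom Vk$ for the set of $k$-subsets of $V$, and $K_n^{(k)}$ for the complete $k$-graph on $[n]=\{1,\dots,n\}$. The \emph{density} of a colour is the proportion of edges receiving it. A family of sets is identified with its indicator function. A hierarchy $x\ll y$ means that $x$ is chosen sufficiently small in terms of $y$.

\section{Proof overview and tools}\label{sec:overview}

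\subsection{Overview}

For Theorem~\ref{thm:construction} we need to split the $k$-sets into $r$ classes of equal size, each of degree at most $k-1$. The identity in Example~\ref{ex:parts} says that $f$ is an eigenfunction of the transform $f\mapsto\sum_{T\subseteq K}(-1)^{|T|}f(T)$. Unlike low degree, this property is preserved by products over disjoint vertex sets. Consider the sets meeting a part $I$, and cut $I$ into three pieces. The sets meeting all three pieces and the remaining sets form two classes with the same eigenvalue. The second class is already exponentially small. The first is a product, so we can recurse in its three factors independently. This yields a partition into exponentially small classes. We keep one part in reserve and use it to cut classes in prescribed ratios, which makes the colours exactly equal in size.

For the positive results we use the following generalisation of the gadgets of~\cite{GGS}. A \emph{cube} $Q$ of dimension $k$ is a sequence of pairs $(x_1,y_1),\dots,(x_k,y_k)$ formed from $2k$ distinct vertices. Its \emph{corners} are the $2^k$ sets containing one vertex of each pair. The \emph{sign} of a corner $K$ is $(-1)^{|K\cap\{y_1,\dots,y_k\}|}$. We also regard $Q$ as the function on $k$-sets which gives each corner its sign and vanishes elsewhere. In an edge-coloured $K_n^{(k)}$, a cube of dimension $k$ is a \emph{gadget} if some colour appears on different numbers of positive and negative corners. The \emph{gadget density} is the proportion of such cubes which are gadgets.

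We show that a gadget density bounded away from zero yields a $(k,\ell)$-Steiner system with high discrepancy, for every $\ell<k$ (Theorem~\ref{thm:gadgets}). It then suffices to prove that a colouring with few gadgets has a colour whose density is bounded below in terms of $k$ alone (Theorem~\ref{thm:dense}). For general $k$ this follows from the canonical Ramsey theorem, because every canonical colouring other than the constant one has a gadget. If $k$ is a power of a prime $p$, we show instead that without gadgets, the number of edges of a given colour inside a $(2k-1)$-set is independent of the set modulo $p$. These numbers sum to $1$ modulo $p$, so some colour appears inside every $(2k-1)$-set.

\subsection{Tools}

An $\ell$-graph is \emph{$K_k^{(\ell)}$-divisible} if, for all $0\le i<\ell$, the number of edges containing any $i$-set is a multiple of $\binom{k-i}{\ell-i}$. We use the following theorem of Glock, K\"uhn, Lo and Osthus, which is trivial for $\ell=1$.

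\begin{theorem}[{\cite[Theorem 1.4]{GKLO}}]\label{thm:GKLO}
For all $k>\ell\ge1$ there is $\gamma>0$ such that the following holds for large $n$. If $G$ is a $K_k^{(\ell)}$-divisible $\ell$-graph on $n$ vertices in which every $(\ell-1)$-set lies in at least $(1-\gamma)n$ edges, then the edges of $G$ can be partitioned into copies of $K_k^{(\ell)}$.
\end{theorem}

In particular, Steiner systems exist for all large admissible $n$. There are infinitely many admissible orders, for example all $n\ge k$ with $n\equiv k\pmod{k!\,\ell!}$. Applying a uniformly random permutation of $[n]$ to a fixed system gives the next fact.

\begin{fact}\label{fact:random}
If $n$ is large and admissible, and a colour has density $d$, then some Steiner system has at least $db_n$ blocks of this colour.
\end{fact}

We also need the canonical Ramsey theorem.

\begin{theorem}[Erd\H{o}s and Rado~\cite{ER}]\label{thm:ER}
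For all $k,m$ there is $N$ such that for every colouring of $\binom{[N]}k$, with any number of colours, there are an $m$-set $Z\subseteq[N]$ and a set $I\subseteq[k]$ with the following property. Two subsets $\{u_1<\dots<u_k\}$ and $\{v_1<\dots<v_k\}$ of $Z$ have the same colour if and only if $u_i=v_i$ for all $i\in I$.
\end{theorem}

The remaining tools are used only for Theorem~\ref{thm:SQS}.

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:Erdos}
For all $t,s$ and $\beta>0$, if $N$ is large, then every $t$-partite $t$-graph with parts of size $N$ and at least $\beta N^t$ edges contains a complete $t$-partite $t$-graph with parts of size $s$.
\end{lemma}

\begin{lemma}[Product Ramsey theorem, see~\cite{GRS}]\label{lem:product}
For all $t,r$ there is $s$ such that the following holds. If $V_1,\dots,V_t$ are disjoint $s$-sets and the $4$-subsets of their union are $r$-coloured, then there are $8$-sets $V_i'\subseteq V_i$ such that the colour of a $4$-set $K\subseteq\bigcup_iV_i'$ depends only on $(|K\cap V_i'|)_{i\in[t]}$.
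\end{lemma}

\begin{lemma}[Induced removal lemma, R\"odl and Schacht~\cite{RS}]\label{lem:removal}
For every, possibly infinite, family $\cF$ of $k$-graphs and every $\eta>0$ there are $C,\beta>0$ such that the following holds for large $n$. Suppose that an $n$-vertex $k$-graph has at most $\beta n^{v(F)}$ induced copies of each $F\in\cF$ with $v(F)\le C$. Then one can add or delete at most $\eta n^k$ edges so that no member of $\cF$ is an induced subgraph.
\end{lemma}

\section{Key construction}\label{sec:construction}

We work with points of $[0,1)$, and all intervals are half-open. A family $\cF$ of finite subsets of an interval is \emph{simple} if the interval can be cut into finitely many subintervals so that membership of a set in $\cF$ depends only on which subintervals it meets.

Fix $k$. The \emph{volume} $\vol(\cF)$ of a simple family on $[0,1)$ is the probability that $k$ independent uniform points form a member of $\cF$. Such a family is \emph{neutral} if there is a real function $g$ on the sets of size less than $k$ with
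\begin{equation}\label{eq:neutral}
\cF(K)=\sum_{T\subsetneq K}g(T)\qquad\text{for every $k$-set }K\subseteq[0,1).
\end{equation}
The family of all finite sets is neutral, as we may take $g$ to be the indicator of $\emptyset$. Disjoint unions of finitely many neutral families are neutral, and so is the difference of two nested neutral families. The aim of this section is the following result.

\begin{theorem}\label{thm:partition}
Suppose that $k$ is sufficiently large and $2\le r\le1.1^k$, or that $k\ge3$ and $r=2$. Then the finite subsets of $[0,1)$ can be partitioned into $r$ neutral families of volume exactly $1/r$.
\end{theorem}

A family $\cF$ of finite subsets of a set $X$ has \emph{type} $\sigma\in\{1,-1\}$ on $X$ if
\[
\sum_{T\subseteq K}(-1)^{|T|}\cF(T)=\sigma\,\cF(K)\qquad\text{for every finite }K\subseteq X.
\]
Identities of this shape are familiar for convex hulls, see for instance Cowan~\cite{Cowan}. Let $\cN(X)$ be the family of non-empty finite subsets of $X$. For families $\cF,\cG$ on disjoint sets $X,Y$, let $\cF\cG:=\{A\cup B:A\in\cF,\ B\in\cG\}$.

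\begin{lemma}\label{lem:types}
\leavevmode
\begin{enumerate}[label=\rm(\arabic*)]
\item $\cN(X)$ has type $-1$ on $X$.
\item If $\cF'\subseteq\cF$ both have type $\sigma$ on $X$, then so does $\cF\setminus\cF'$.
\item If $\cF$ and $\cG$ have types $\sigma$ and $\tau$ on disjoint sets $X$ and $Y$, then $\cF\cG$ has type $\sigma\tau$ on $X\cup Y$.
\item A simple family of type $(-1)^{k-1}$ on $[0,1)$ is neutral.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because $\sum_{T\subseteq K}(-1)^{|T|}=0$ for $K\ne\emptyset$. Item (2) follows from linearity. For (3), note that $(\cF\cG)(T)=\cF(T\cap X)\,\cG(T\cap Y)$, so the sum factorises. For (4), let $\sigma=(-1)^{k-1}$ and $|K|=k$. Moving the term $T=K$ to the other side gives $\sum_{T\subsetneq K}(-1)^{|T|}\cF(T)=2\sigma\cF(K)$, which has the form~\eqref{eq:neutral}.
\end{proof}

For an interval $I$ and $t\in[0,1/3]$, cut $I$ into three consecutive intervals $J_1,J_2,J_3$ of lengths $t|I|$, $t|I|$ and $(1-2t)|I|$, and put
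\[
\cN_t(I):=\cN(J_1)\,\cN(J_2)\,\cN(J_3).
\]
This is a subfamily of $\cN(I)$ of type $-1$ on $I$, and it is empty for $t=0$. All probabilities below that involve $\cN_t(I)$ are continuous in $t$, since a small change of $t$ matters only if a random point falls near an endpoint.

To gain independence between disjoint intervals, we use a Poisson process $\Pi$ of intensity $k$ on $[0,1)$. It misses an interval $I$ with probability $e^{-k|I|}$.

\begin{lemma}\label{lem:recursion}
Let $m$ be an odd positive integer and let $I\subseteq[0,1)$ be an interval of length $5m/k$. Then $\cN(I)$ can be partitioned into finitely many simple families $\cF$ of type $-1$ on $I$, each satisfying $\PP[\Pi\cap I\in\cF]\le2^{-m}$.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $m=1$. The probability that $\Pi\cap I\in\cN_t(I)$ is $0$ for $t=0$ and $(1-e^{-5/3})^3>1/2$ for $t=1/3$. Choose $t$ so that it equals $1/2$. Then $\cN_t(I)$ and $\cN(I)\setminus\cN_t(I)$ form the required partition.

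For $m\ge3$, write $m=m_1+m_2+m_3$ with odd positive integers $m_1\le m_2\le m_3\le m_1+2$. Cut $I$ into intervals $I_1,I_2,I_3$ with $|I_i|=5m_i/k$, and partition each $\cN(I_i)$ by induction. The products $\cF_1\cF_2\cF_3$, with $\cF_i$ a class of the $i$-th partition, form a partition of $\cN(I_1)\cN(I_2)\cN(I_3)$. They have type $(-1)^3=-1$, and by independence each has probability at most $2^{-m_1-m_2-m_3}=2^{-m}$.

We take $\cN(I)\setminus\cN(I_1)\cN(I_2)\cN(I_3)$ as one further class. It has type $-1$, and each of its members misses some $I_i$. Its probability is therefore at most $e^{-5m_1}+e^{-5m_2}+e^{-5m_3}$. For $m\le5$ this is at most $3e^{-5}<2^{-5}$. For $m=7$ it equals $e^{-5}+2e^{-15}<2^{-7}$. For $m\ge9$ we have $m_1\ge3$, so it is at most $3e^{-5m_1}\le2^{-3m_1-4}\le2^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Suppose first that $k$ is large and $2\le r\le1.1^k$. Let $s\in\{1,2\}$ satisfy $s\equiv k\pmod2$, and let $m$ be the largest odd integer with $5sm\le0.71k$. Then $sm\ge0.142k-4$. Partition $[0,1)$ into intervals $I_0,I_1,\dots,I_s$, where $I_1,\dots,I_s$ have length $5m/k$. All $s+1$ intervals have length at least $0.29$.

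Apply Lemma~\ref{lem:recursion} to $I_1,\dots,I_s$. A \emph{cell} is a family
\[
\cC=\cN(I_0)\,\cF_1\cdots\cF_s,
\]
where $\cF_i$ is a class of the partition of $\cN(I_i)$. The cells partition the family of finite sets meeting all of $I_0,\dots,I_s$. They have type $(-1)^{s+1}=(-1)^{k-1}$, so they are neutral. Conditioned on $|\Pi|=k$, the process $\Pi$ consists of $k$ independent uniform points, and $\PP[|\Pi|=k]=e^{-k}k^k/k!\ge1/(e\sqrt k)$. Since $2^{0.142}>1.103$, every cell satisfies
\begin{equation}\label{eq:cell}
\vol(\cC)\le e\sqrt k\cdot2^{-sm}\le16e\sqrt k\cdot2^{-0.142k}\le1.1^{-k}\le1/r .
\end{equation}

Let $\cE$ be the family of finite sets which miss at least one of the three equal thirds of $I_0$. Then $\vol(\cE)\le3(1-0.29/3)^k\le3\cdot0.904^k$. Call a cell $\cC$ \emph{good} if $\vol(\cC\cap\cE)\le\vol(\cC)/2$. The other cells have total volume at most $2\vol(\cE)$. Let $\cW$ be the complement of the union of the good cells. It is neutral, and as $0.904\cdot1.1<1$,
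\begin{equation}\label{eq:waste}
\vol(\cW)\le3\cdot0.71^k+6\cdot0.904^k\le1.1^{-k}\le1/r .
\end{equation}

We claim that a good cell $\cC$ can be split into two neutral families with any prescribed volumes summing to $\vol(\cC)$. Let $\cC_t$ be obtained from $\cC$ by replacing the factor $\cN(I_0)$ with $\cN_t(I_0)$. Then $\cC_t\subseteq\cC$ has the same type as $\cC$, so both $\cC_t$ and $\cC\setminus\cC_t$ are neutral. We have $\cC_0=\emptyset$ and $\cC_{1/3}=\cC\setminus\cE$. Hence $\vol(\cC_t)$ takes every value in $[0,\vol(\cC)/2]$, and in particular the smaller of the two prescribed volumes. This proves the claim.

Now represent $\cW$ and the good cells by consecutive segments of $[0,1]$, with lengths equal to their volumes and with $\cW$ first. Mark the points $1/r,\dots,(r-1)/r$. By~\eqref{eq:waste}, no marked point is interior to the segment of $\cW$. By~\eqref{eq:cell}, at most one is interior to the segment of any good cell, and in that case we split the cell in the corresponding ratio. Each resulting family has its segment inside some $[(j-1)/r,j/r]$, and we assign it to one such $j$. The union of the families assigned to $j$ is neutral and has volume $1/r$.

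It remains to treat $r=2$ for all $k\ge3$, where we need a single neutral family of volume $1/2$. In each case we give neutral families whose volume varies continuously from $0$ to more than $1/2$.

If $k$ is odd, take $\cN([0,t))\,\cN([t,1))$, which has volume $1-2^{1-k}\ge3/4$ at $t=1/2$. If $k\ge6$ is even, take $\cN_t([0,1))$, which has volume at least $1-3(2/3)^6>1/2$ at $t=1/3$.

If $k=4$, let $H$ be the blow-up of $H_6$ on six intervals of lengths $t,t,t,t,t,1-5t$, and take the family of sets spanning an edge of $H$. In $H_6$ each vertex lies in five edges and each pair in two. So each pair is avoided by $10-5-5+2=2$ edges, that is, every four vertices span two edges. It follows that every four points span zero or two edges of $H$. Thus~\eqref{eq:neutral} holds with $g$ equal to $1/2$ on the edges of $H$ and $0$ elsewhere. At $t=1/6$ the volume is $\frac12\cdot4\cdot\frac{60}{216}=\frac59$.
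\end{proof}

\section{From many gadgets to high discrepancy}\label{sec:gadgets}

The next result extends~\cite[Theorem 4.1]{GGS} to all $(k,\ell)$. We follow the strategy used there: set aside many switchable pieces, decompose the rest, and sum the possible gains over all colours.

\begin{theorem}\label{thm:gadgets}
For all $k>\ell\ge1$ and $\delta>0$ there are $\mu>0$ and $n_0$ such that the following holds for every $r$ and every admissible $n\ge n_0$. If an $r$-edge-colouring of $K_n^{(k)}$ has gadget density at least $\delta$, then it contains a $(k,\ell)$-Steiner system with discrepancy at least $\mu n^\ell$.
\end{theorem}

For $\ell<k-1$, the positive corners of a cube cover some $\ell$-sets more than once, so a gadget cannot itself be switched. We switch small Steiner systems instead. Call a vertex set \emph{flexible} if it carries two $(k,\ell)$-Steiner systems which have different numbers of blocks in some colour.

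\begin{lemma}\label{lem:flexible}
For all $k>\ell\ge1$ there is an admissible $m\ge2k$ such that, in any edge-colouring of $K_n^{(k)}$, every $m$-set containing a gadget is flexible.
\end{lemma}

\begin{proof}
Let $m$ be large and admissible, and let $\cS$ be a Steiner system of order $m$. Fix a block $X=\{x_1,\dots,x_k\}$ and choose distinct points $y_1,\dots,y_k\notin X$ uniformly at random. Consider a corner of the resulting cube with $k-j$ points in $X$, where $j\ge1$. If $k-j\ge\ell$, then it is not a block, since it shares $\ell$ points with $X$. Otherwise, $O(m^{\ell-k+j})$ blocks contain these $k-j$ points, so the corner is a block with probability $O(m^{\ell-k})=O(1/m)$. Hence there is a cube whose only corner in $\cS$ is $X$.

Let $M$ be an $m$-set containing a gadget $Q$, and let $f$ be the indicator of a colour which is unbalanced on $Q$. Relabel the points of $\cS$ so that it is a system on $M$ and the cube just found becomes $Q$. Let $\Gamma$ be the group generated by the $k$ transpositions $(x_i\,y_i)$. A block which is not a corner contains both or neither of the points of some pair, so it is fixed by one of these transpositions. It therefore contributes zero to the left-hand side of
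\[
\sum_{B\in\cS}\ \sum_{\pi\in\Gamma}\sgn(\pi)f(\pi B)=\sum_{\pi\in\Gamma}\sgn(\pi)f(\pi X)=\sum_KQ(K)f(K)\ne0 .
\]
As $\sum_{\pi\in\Gamma}\sgn(\pi)=0$, the numbers $\sum_{B\in\cS}f(\pi B)$ for $\pi\in\Gamma$ are not all equal. So $M$ is flexible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gadgets}]
Take $\gamma$ from Theorem~\ref{thm:GKLO} and $m$ from Lemma~\ref{lem:flexible}, and put $\eps:=\gamma/(2m)$. A uniformly random cube inside a uniformly random $m$-set is a uniformly random cube. Hence at least a $\delta$-proportion of all $m$-sets are flexible.

Let $\cI$ be a maximal family of flexible $m$-sets such that every $\ell$-set lies in at most one member and every $(\ell-1)$-set lies in at most $\eps n$ members. Call an $\ell$-set \emph{used} if it lies in a member, and an $(\ell-1)$-set \emph{heavy} if it lies in at least $\eps n/2$ members. There are $\binom m\ell|\cI|$ used sets and at most $2\binom m{\ell-1}|\cI|/(\eps n)$ heavy sets. By maximality, every flexible $m$-set contains a used or a heavy set. Therefore
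\[
\delta\le\frac{\binom m\ell^2|\cI|}{\binom n\ell}+\frac{2\binom m{\ell-1}^2|\cI|}{\eps n\binom n{\ell-1}},
\]
and so $|\cI|\ge\mu n^\ell$ for some $\mu=\mu(k,\ell,\delta)>0$.

Let $G$ be the $\ell$-graph of unused $\ell$-sets. It is $K_k^{(\ell)}$-divisible because $n$ and $m$ are admissible. Every $(\ell-1)$-set lies in at least $n-\ell+1-m\eps n\ge(1-\gamma)n$ edges of $G$. By Theorem~\ref{thm:GKLO}, there is a family $\cT$ of $k$-sets whose $\ell$-subsets partition $G$. Adding to $\cT$ any Steiner system on each $M\in\cI$ gives a Steiner system of order $n$.

For each $M\in\cI$, fix two systems on $M$ which show that it is flexible, and let $p_c(M)$ and $q_c(M)$ be their numbers of blocks of colour $c$. These two vectors are distinct and both sum to $b_m$, so $\sum_c\max\{p_c(M),q_c(M)\}\ge b_m+1$. For each colour $c$, choose in every $M$ the system with more blocks of colour $c$. This gives a system of order $n$ with, say, $s_c$ blocks of colour $c$, and
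\[
\sum_{c\in[r]}s_c\ge|\cT|+|\cI|(b_m+1)=b_n+|\cI| .
\]
Thus $rs_c-b_n\ge|\cI|\ge\mu n^\ell$ for some colour $c$.
\end{proof}

\section{Edge-colourings with few gadgets}\label{sec:few}

We now show that a colouring with few gadgets has a large colour class, however many colours it uses.

\begin{theorem}\label{thm:dense}
For every $k\ge2$ there is $D\in\mathbb N$ with the following property. For every $\eta>0$ there are $\delta>0$ and $n_0$ such that, if $n\ge n_0$, every edge-colouring of $K_n^{(k)}$ with gadget density at most $\delta$ has a colour of density at least $(1-\eta)/D$. If $k$ is a prime power, then one can take $D=\binom{2k-1}k$.
\end{theorem}

The theorem will follow by sampling from two statements about colourings with no gadgets at all.

\begin{lemma}\label{lem:canonical}
For every $k$ there is $N$ such that every colouring of $\binom{[N]}k$ without gadgets has two disjoint edges of the same colour.
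\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:ER} with $m=2k$ to obtain $Z=\{z_1<\dots<z_{2k}\}$ and $I\subseteq[k]$. If $I=\emptyset$, then $Z$ is monochromatic and we are done.

Otherwise fix $i\in I$, and consider the cube with pairs $(z_j,z_{k+j})$ for $j\in[k]$. Let $K$ be a corner containing $z_k$ and exactly $i-1$ of $z_1,\dots,z_{k-1}$. Any corner with the same colour as $K$ also has $z_k$ as its $i$-th element. It therefore contains exactly $i$ of $z_1,\dots,z_k$, and has the same sign as $K$. So the cube is a gadget, a contradiction.
\end{proof}

For prime powers we need a classical fact about null designs, due to Graver and Jurkat~\cite{GJ} over the integers. We include a proof as we apply it modulo $p$. A function $\alpha$ from $\binom Vd$ to a field is \emph{null} if $\sum_{K\supseteq T}\alpha(K)=0$ for every $T\subseteq V$ with $|T|<d$. A cube of dimension $d$ is null, because $T$ misses one of its pairs.

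\begin{lemma}\label{lem:null}
Let $V$ be finite and $d\ge0$. Over any field, every null function on $\binom Vd$ is a linear combination of cubes of dimension $d$ in $V$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. The case $d=0$ is trivial, as the cube of dimension $0$ has the single corner $\emptyset$. Let $d\ge1$ and let $\alpha$ be null. If $|V|<2d$, then for every $d$-set $K$, inclusion--exclusion gives
\[
\alpha(K)=\sum_{T\subseteq V\setminus K}(-1)^{|T|}\sum_{K'\supseteq T}\alpha(K')=0 .
\]
If $|V|\ge2d$, fix $v\in V$. The function $J\mapsto\alpha(J\cup\{v\})$ on $\binom{V\setminus\{v\}}{d-1}$ is null, so it is a combination of cubes of dimension $d-1$. Each of these misses some vertex $w\ne v$, and we extend it by the pair $(v,w)$. Subtracting the same combination of the extended cubes from $\alpha$ leaves a null function which vanishes on all sets containing $v$. The induction hypothesis for $V\setminus\{v\}$ completes the proof.
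\end{proof}

The next lemma counts the $k$-subsets of a $(2k-1)$-set modulo $p$. The same count appears in a well-known proof of the Erd\H{o}s--Ginzburg--Ziv theorem, see~\cite{AD}. For a vertex set $U$ and a colour $c$, let $e_c(U)$ be the number of edges of colour $c$ inside $U$.

\begin{lemma}\label{lem:modp}
Let $k$ be a power of a prime $p$, and let $U,U'$ be $(2k-1)$-sets in an edge-coloured $K_n^{(k)}$. Then $e_c(U)\not\equiv0\pmod p$ for some colour $c$. If $U\cup U'$ contains no gadget, then $e_c(U)\equiv e_c(U')\pmod p$ for every colour $c$.
\end{lemma}

\begin{proof}
By Lucas's theorem, $\binom x{k-1}$ is congruent to $1$ modulo $p$ if $x\equiv-1\pmod k$, and to $0$ otherwise. In particular, $\sum_ce_c(U)=\binom{2k-1}{k-1}\equiv1\pmod p$, which proves the first assertion.

A $t$-subset of $U$ with $1\le t<k$ lies in $\binom{2k-1-t}{k-1}\equiv0\pmod p$ of the $k$-subsets of $U$, and the same holds for $U'$. Let $\alpha$ be the indicator of $\binom Uk$ minus the indicator of $\binom{U'}k$. Since $|U|=|U'|$, it follows that $\alpha$ is null over $\mathbb F_p$. By Lemma~\ref{lem:null}, it is a linear combination of cubes in $U\cup U'$. If none of these is a gadget, then each has sum zero over the edges of colour $c$. Hence so does $\alpha$, which means that $e_c(U)\equiv e_c(U')\pmod p$.
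\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $d$ be the largest density of a colour. If we fix a bounded number of vertices, then a random $k$-set avoiding them has any given colour with probability at most $(1+O(1/n))d$. Also, a random set of $N$ vertices contains a gadget with probability at most $N^{2k}\delta$.

For general $k$, take $N$ from Lemma~\ref{lem:canonical}, put $D:=\binom Nk^2$, and choose a random injection $[N]\to[n]$. With probability at least $1-N^{2k}\delta$, its image contains two disjoint edges of the same colour. A union bound over pairs of disjoint $k$-subsets of $[N]$ gives
\[
1-N^{2k}\delta\le(1+O(1/n))\,Dd .
\]

If $k$ is a power of $p$, put $D:=\binom{2k-1}k$ and choose disjoint $(2k-1)$-sets $U,U'$ at random. Let $c(U)$ be the first colour with $e_{c(U)}(U)\not\equiv0\pmod p$. By Lemma~\ref{lem:modp}, this colour appears inside $U'$ unless $U\cup U'$ contains a gadget. Conditioning on $U$ and taking a union bound over the $k$-subsets of $U'$, we get
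\[
1-(4k)^{2k}\delta\le(1+O(1/n))\,Dd .
\]
In both cases $d\ge(1-\eta)/D$ when $\delta$ is small and $n$ is large.
\end{proof}

\section{Edge-colourings of quadruples}\label{sec:quadruples}

For $k=4$ we can describe the colourings with few gadgets. We first allow repeated vertices, and then reduce to this setting by passing to homogeneous blow-ups. A similar reduction is used in~\cite{LTY}. A monochromatic colouring counts as a Frankl--F\"uredi colouring, with $H$ empty.

\begin{lemma}\label{lem:repeated}
Let $\chi$ be a colouring of $W^4$ which is invariant under permuting the coordinates. Suppose that for all $a\in W$ and $y\in W^4$, the indicator $f$ of each colour satisfies
\begin{equation}\label{eq:repeated}
\sum_{J\subseteq[4]}(-1)^{|J|}f(y^J)=0,
\end{equation}
where $y^J$ is obtained from $y$ by replacing the entries outside $J$ with $a$. Then $\chi$ induces a Frankl--F\"uredi colouring of $\binom W4$.
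\end{lemma}

\begin{proof}
Take $y=(u,u,u,u)$. Then~\eqref{eq:repeated} is a relation between five values of $f$ with coefficients $1,-4,6,-4,1$. These are all congruent to $1$ modulo $5$, so the five values are equal. It follows that all quadruples with at most two distinct entries have the same colour $c_0$.

Let $f$ be the indicator of a colour $c\ne c_0$. Taking $y=(u,u,v,v)$ gives
\[
2f(a,a,u,v)=f(a,u,u,v)+f(a,u,v,v).
\]
As $f$ takes values in $\{0,1\}$, these three values coincide. Call their common value $h(auv)$; it is symmetric in $a,u,v$. Taking $y=(u,v,w,w)$, the terms with $|J|=2,3,4$ give
\[
\big[h(auv)+2h(auw)+2h(avw)\big]-\big[2f(a,u,v,w)+h(auw)+h(avw)\big]+h(uvw)=0,
\]
that is,
\[
2f(a,u,v,w)=h(auv)+h(auw)+h(avw)+h(uvw).
\]
So the triples with $h=1$ form a Frankl--F\"uredi graph $H_c$, and a $4$-set has colour $c$ if and only if it spans an edge of $H_c$.

It remains to show that at most one $H_c$ is non-empty. Suppose that $H_c$ and $H_{c'}$ are non-empty with $c\ne c'$, and choose $A\in H_c$ and $A'\in H_{c'}$ with $|A\cap A'|$ maximal. The two graphs share no edge, by the definition of $h$. Also $|A\cap A'|\ne2$, as otherwise $A\cup A'$ would have both colours.

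For $u\in A'\setminus A$, the set $A\cup\{u\}$ spans a second edge of $H_c$, which contains $u$. By maximality $A\cap A'\ne\emptyset$, so we can write $A=xab$ and $A'=xuv$. Again by maximality, the second edge of $H_c$ in $A\cup\{u\}$ is $abu$, and the second edge of $H_{c'}$ in $A'\cup\{a\}$ is $auv$. These share two vertices, a contradiction.
\end{proof}

Given colourings $F$ of $K_t^{(4)}$ and $\chi$ of $K_n^{(4)}$, the \emph{frequency} of $F$ in $\chi$ is the probability that a random injection $[t]\to[n]$ preserves all colours.

\begin{lemma}\label{lem:frequency}
For all $r,t$ and $\beta>0$ there is $\delta>0$ such that the following holds for large $n$. If an $r$-edge-colouring $\chi$ of $K_n^{(4)}$ has gadget density at most $\delta$, then every colouring $F$ of $K_t^{(4)}$ with frequency at least $\beta$ in $\chi$ is a Frankl--F\"uredi colouring.
\end{lemma}

\begin{proof}
Let $\delta\ll1/N\ll1/s\ll\beta,1/r,1/t$, and choose disjoint $N$-sets $V_1,\dots,V_t\subseteq[n]$ at random. Call $(v_1,\dots,v_t)\in V_1\times\dots\times V_t$ a \emph{copy} if $i\mapsto v_i$ preserves the colours of $F$. The expected number of copies is at least $\beta N^t$, so with probability at least $\beta/2$ there are at least $\beta N^t/2$ of them. The union of the $V_i$ contains a gadget with probability at most $(tN)^8\delta<\beta/2$. Fix an outcome with at least $\beta N^t/2$ copies and no gadget.

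By Lemmas~\ref{lem:Erdos} and~\ref{lem:product}, there are $8$-sets $V_i'\subseteq V_i$ such that every element of $V_1'\times\dots\times V_t'$ is a copy, and the colour of a $4$-subset of $\bigcup_iV_i'$ depends only on how many vertices it has in each part. This defines a symmetric colouring of $[t]^4$ which agrees with $F$ on quadruples with distinct entries.

Given $a\in[t]$ and $y\in[t]^4$, choose a cube whose $i$-th pair has its first vertex in $V_a'$ and its second in $V_{y_i}'$. This is possible as the parts have size $8$. The cube is not a gadget, so~\eqref{eq:repeated} holds, and Lemma~\ref{lem:repeated} applies.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take $D$ from Theorem~\ref{thm:dense} and put $r_0:=D+1$. Let $\delta$ be given by that theorem for $\eta:=1/(2D+2)$. Consider an $r$-edge-colouring of $K_n^{(k)}$, where $r\ge r_0$ and $n$ is large and admissible.

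If the gadget density is at least $\delta$, we apply Theorem~\ref{thm:gadgets}. Otherwise some colour has density $d\ge(1-\eta)/D$. Then $rd\ge(D+1)(1-\eta)/D=1+1/(2D)$, and Fact~\ref{fact:random} gives a Steiner system with discrepancy at least $b_n/(2D)$. None of the constants depends on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $\cF_1,\dots,\cF_r$ be the families given by Theorem~\ref{thm:partition}. Identify $i\in[n]$ with the point $(i-1)/n$, and give colour $c$ to the $k$-sets in $\cF_c$. Each interval contains a proportion of these points which differs from its length by at most $1/n$. As $\cF_c$ is simple, colour $c$ has density $d_c=1/r\pm O(1/n)$. The implied constant can be taken to depend only on $k$, since there are finitely many choices of $r$.

Let $\cS$ be a $(k,k-1)$-Steiner system. A set $T$ of size $t<k$ lies in a proportion $\binom kt/\binom nt$ of the blocks of $\cS$, and in the same proportion of all $k$-sets. By~\eqref{eq:neutral}, the average of $\cF_c$ over $\cS$ therefore equals its average over $\binom{[n]}k$. So $\cS$ has exactly $d_cb_n=b_n/r\pm O(n^{k-2})$ blocks of colour $c$.
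\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SQS}]
For (1), Theorem~\ref{thm:many} covers all $r>\binom74=35$, so we may fix $r$ with $3\le r\le35$. If some colour has density at most $1/(2r)$, then another has density at least $\frac1r\cdot\frac{2r-1}{2r-2}$, and we are done by Fact~\ref{fact:random}.

Otherwise, three random disjoint $4$-sets have colours $1,2,3$ with probability at least $(2r)^{-3}/2$. Hence some colouring of $K_{12}^{(4)}$ which uses at least three colours has frequency at least $\beta:=(2r)^{-3}r^{-\binom{12}4}/2$. It is not a Frankl--F\"uredi colouring. By Lemma~\ref{lem:frequency}, the gadget density is bounded below by a positive constant, and Theorem~\ref{thm:gadgets} applies.

For (2), identify a red/blue colouring with its $4$-graph of red edges, and let $\cF$ be the family of all $4$-graphs which do not correspond to Frankl--F\"uredi colourings. Take $C$ and $\beta$ from Lemma~\ref{lem:removal}, and let $\delta$ satisfy Lemma~\ref{lem:frequency} for $r=2$, this $\beta$ and all $t\le C$. If the gadget density is at least $\delta$, we apply Theorem~\ref{thm:gadgets}.

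Otherwise, each $F\in\cF$ with $v(F)\le C$ has frequency less than $\beta$, and so has at most $\beta n^{v(F)}$ induced copies. By Lemma~\ref{lem:removal}, we can recolour at most $\eta n^4$ edges so that no member of $\cF$ is induced. In particular, the new colouring is not itself in $\cF$, so it is a Frankl--F\"uredi colouring.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We expect that $r_0(k,k-1)\le C^k$ for an absolute constant $C$ and all $k$, but we have proved this only for prime powers. Lemma~\ref{lem:modp} has no direct analogue for other $k$. Indeed, suppose that a weighting $\alpha$ of the $k$-sets satisfies $\sum_{K\supseteq T}\alpha(K)\equiv0\pmod p$ whenever $1\le|T|<k$. Summing over the $t$-sets $T$ shows that $\binom kt\sum_K\alpha(K)\equiv0\pmod p$ for $1\le t<k$. Unless $k$ is a power of $p$, one of these binomial coefficients is not divisible by $p$, and the total weight vanishes. To get an exponential bound for all $k$, it would be enough to prove Lemma~\ref{lem:canonical} with $N=O(k)$.

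We have not tried to optimise the constant $1.1$ in~\eqref{eq:threshold}, and it would be interesting to determine the correct exponential rate. We also do not know whether the property of forcing high discrepancy is monotone in $r$, or whether three colours force it for $(5,4)$-Steiner systems.

\end{document}
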